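\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon_N}
\numberwithin{equation}{section}

\title{Localization of Information in Holography\\ Beyond the $1/N$ Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the AdS/CFT correspondence, state-dressed bulk operators have been argued to commute with the single-trace operators of a short time-band to all orders in $1/N$. We show that for any fixed finite set of time-band observables, including the asymptotic charges, the commutators can be set exactly to zero on a code subspace at finite $N$. The new operators are Hermitian, obey the canonical commutation relations there, and differ from HKLL operators by $O(1/N)$ in operator norm. They create bulk excitations which leave the chosen correlators unchanged. We assume a Reeh--Schlieder property, the absence of non-perturbative corrections to operator identities, and a leading-order causality condition, which is necessary even for a perturbative commutant. We then allow all smearing functions and finite conformal transformations at once. For free bulk fields subject to the gravitational Gauss law, we construct unitaries whose signal in the time-band is at most $e^{-cE/\log E}$ on a background of energy $E$. We prove that no construction can do better than $e^{-CE}$.
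\end{abstract}

\section{Introduction}

In gravity the energy of a state can be measured at infinity, and in the AdS/CFT correspondence \cite{Mal} the entire state can be. Nevertheless, we expect that an observer deep in the bulk can perform an experiment without immediately affecting simple measurements near the boundary. It is important to know how accurately this is true.

A convenient setting is a short time-band on the boundary of global AdS. Let $\cA$ be the algebra generated by single-trace operators in the band \cite{BBPR}, and call the bulk region spacelike to the band the diamond. An HKLL operator $\Phi$ \cite{HKLL} in the diamond commutes with $\cA$ at infinite $N$. At order $1/N$ it does not, because $\cA$ contains the Hamiltonian \cite{DG}. Around empty AdS this effect allows the state to be reconstructed from the band \cite{CPR,CGPR}.

Bahiru, Belin, Papadodimas, S\'arosi and Vardian \cite{B1,B2} proposed that the obstruction disappears on a state $\Psi$ which breaks the asymptotic symmetries. Assuming that the return probability decays exponentially, they used an average over the conformal group to obtain operators whose commutators with the charges are $O(e^{-N^2})$. As evidence for a commutant of the whole of $\cA$, they considered the operator defined by
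\begin{equation}\label{old}
\widehat\Phi A\Psi=A\Phi\Psi,\qquad A\in\cA .
\end{equation}
This operator is not Hermitian, since
\begin{equation}
\la A\Psi|\widehat\Phi\Psi\ra-\la\widehat\Phi A\Psi|\Psi\ra=\la\Psi|[A^\dagger,\Phi]|\Psi\ra .
\end{equation}
If $A^\dagger=\cO\,(H-\la H\ra)/N$ and $\cO$ commutes with $\Phi$, the right side is $-i\la\cO\,\partial_t\Phi\ra/N$. Hence \eqref{old} does not provide a unitary, or a second state with the same correlators, beyond leading order.

The strongest later result that we know is due to Antonini, Chen, Maxfield and Penington \cite{ACMP}. They argued in the bulk that compactly supported operators exist to all orders in perturbation theory on backgrounds without isometries. They also pointed out that the group average must be refined in order to act correctly at leading order. Jensen, Raju and Speranza \cite{JRS} defined a coarse-grained time-band algebra in the presence of a macroscopic observer. Geng, Jafferis, Shrivastava and Tata \cite{GJST} studied dressing to backgrounds of variable strength at leading order in $G_N$. These results are perturbative or approximate, which leaves two questions:
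\begin{quote}
{\it At finite $N$, can the commutators with a given set of time-band observables vanish exactly, for operators which are Hermitian and multiply like bulk fields?}

\medskip
{\it If all smearing functions and all short time evolutions are allowed at once, how small can the signal of a bulk excitation be?}
\end{quote}

Our main result, Theorem \ref{main}, is a positive answer to the first question. Given finitely many elements of $\cA$, for all sufficiently large $N$ we construct Hermitian operators with
\begin{equation}
[\widehat\Phi_j,A]=0,\qquad [\widehat\Phi_j,\widehat\Phi_k]=i\sigma_{jk},\qquad \|\widehat\Phi_j-\Phi_j\|=O(1/N).
\end{equation}
Here $\sigma_{jk}$ is the free bulk commutator, and the first two equations hold on a code subspace. We also obtain a state which has exactly the same expectation values of these $A$ as $\Psi$, but which differs from $\Psi$ at $O(N^0)$ outside the band. The number of observables can be sent to infinity with $N$. The idea is to keep the form of \eqref{old} but to replace $\Phi\Psi$ by a nearby vector, found by a convergent iteration.

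The return probability plays no role in the proof. The essential input is a condition on the large $N$ limit of $\cA$, which we show to be necessary for any commutant to all orders. In particular this condition holds whenever the perturbative operators of \cite{ACMP} exist, and the theorem then promotes a formal series to an exact statement. For the asymptotic charges we verify the assumptions from large $N$ factorization and a non-degenerate covariance. The variance of the charges may diverge arbitrarily slowly, whereas \cite{B2} requires a power of $N$.

For the second question we consider free bulk fields with the charges included in the time-band algebra. On a coherent background of energy $E$ the smallest possible signal $\delta(E)$ obeys
\begin{equation}
e^{-CE}\le\delta(E)\le e^{-cE/\log E}.
\end{equation}
The upper bound is Theorem \ref{uniform}. The lower bound is Theorem \ref{floor}, and it holds in any theory with positive energy.

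We stress two limitations. Theorem \ref{main} rests on stated assumptions about the large $N$ limit, which we do not derive for a specific interacting CFT. Also, the value of $N$ at which it starts to apply depends on the chosen observables. We obtain bounds uniform in the smearing functions only for free bulk fields.

The paper is organized as follows. Section \ref{setup} describes the assumptions and the main result, which is proved in section \ref{ops}. Section \ref{when} explains when the assumptions hold and gives examples. Sections \ref{unif} and \ref{limit} contain the upper and lower bounds, and section \ref{disc} lists open problems.

\section{Holographic setup}\label{setup}

\subsection{The time-band and the diamond}

We consider a sequence of CFTs on ${\mathbb R}\times S^{d-1}$ labelled by $N$, each with a unit vector $\Psi$. All operators act on a common invariant domain containing $\Psi$, and Hermitian means symmetric on this domain.

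Choose a countable list of Hermitian generators in the band. They are smeared single-trace operators and conformal charges, with their one-point functions subtracted and with fluctuations normalized to $O(N^0)$. The smearing functions may form a dense set. A \emph{word} is a product of generators, and $\cA$ is the span of the words. We write $\cA_n$ for the span of words of length at most $n$ in the first $n$ generators.

In a subregion of the diamond choose Hermitian HKLL operators $\Phi_1,\Phi_2,\dots$ which form canonical pairs at large $N$. Their large $N$ limits generate a $*$-algebra $\cB$ with basis
\begin{equation}
\Phi^m e^{ig\cdot\Phi},
\end{equation}
where $\Phi^m$ is an ordered monomial and $g$ has finitely many nonzero entries, all rational. We exhaust $\cB$ by increasing finite-dimensional subspaces $\cB_n$ which contain $1$ and are closed under adjoints. For $x\in\cB$, let $x_N$ be the same expression in the CFT operators. We symmetrize so that $x\mapsto x_N$ is linear and $(x^\dagger)_N=x_N^\dagger$.

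\subsection{Assumptions on the large $N$ limit}

Words are not a good basis at large $N$. For example, a commutator minus its expectation value vanishes in the limit, but becomes a nontrivial operator when multiplied by $N$. We therefore work with Hermitian elements $B_1=1,B_2,\dots$ of $\cA$, each a combination of fixed words with coefficients that grow at most polynomially in $N$. A \emph{simple operator} is a fixed polynomial in the $B_k$, the $x_N$ and normalized single-trace operators at any time. A \emph{simple state} is a simple operator acting on $\Psi$. We assume the following.

\begin{itemize}
\item[{\bf A1.}] {\bf Basis.} Every word is a finite combination of the $B_k$ with polynomially bounded coefficients, plus a remainder. Any correlator of simple operators with a remainder inserted is $O(N^{-\infty})$.
\item[{\bf A2.}] {\bf Limit.} Correlators of simple operators converge, with error $O(\eps)$ and $\eps\to0$, to correlators in a vector $\Omega$ of a large $N$ Hilbert space. A simple state whose limit vanishes has norm $O(\eps)$. We denote the limit of $B_k$ by $B_k^\infty$.
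\item[{\bf A3.}] {\bf Leading-order causality.} The $B_k^\infty$ commute with $\cB$.
\item[{\bf A4.}] {\bf Reeh--Schlieder.} If $y_\alpha$ is a basis of $\cB$, the vectors $B_k^\infty y_\alpha\Omega$ are linearly independent.
\end{itemize}

These conditions spell out the ingredients of the argument in section 5 of \cite{B2}, with the Reeh--Schlieder property extended from the band to the band together with a part of the diamond. In section \ref{pert} we derive A1 and A2, with $\eps=1/N$, from bulk perturbation theory. A remainder appears only if an operator identity holds to all orders in $1/N$ but fails non-perturbatively.

\subsection{The main result}

\begin{theorem}\label{main}
Assume A1--A4 and fix $n$. For all $N\ge N_0(n)$ there is a linear map $x\mapsto\widehat x$ from $\cB_n$ to CFT operators with the following properties on the code subspace
\begin{equation}
\cH_n={\rm span}\{A\,\widehat y\,\Psi:\ A\in\cA_n,\ y\in\cB_n\}.
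\end{equation}
\begin{enumerate}
\item $\widehat{x^\dagger}=\widehat x^{\,\dagger}$. The difference $\widehat x-x_N$ has finite rank and norm $O(\eps)$ on the full Hilbert space.
\item $[\widehat x,A]\,\xi=0$ for all $x\in\cB_n$, $A\in\cA_n$ and $\xi\in\cH_n$.
\item $\widehat 1\xi=\xi$ and $\widehat x\,\widehat y\,\xi=\widehat{xy}\,\xi$ for $\xi\in\cH_n$, whenever $x,y,xy\in\cB_n$.
\item For $W=e^{ig\cdot\Phi}\in\cB_n$, the state $\Psi'=\widehat W\Psi$ obeys
\begin{equation}
\la\Psi'|A|\Psi'\ra=\la\Psi|A|\Psi\ra\qquad\forall A\in\cA_n .
\end{equation}
Correlators of simple operators in $\Psi'$ agree with those in $W_N\Psi$ up to $O(\eps)$.
\end{enumerate}
The equalities in 2--4 are exact if the remainders in A1 vanish. Otherwise they hold to all orders in $1/N$.
\end{theorem}

In the state $W_N\Psi$, the one-point function of a single-trace operator $\cO$ is shifted by $i\la[\cO,g\cdot\Phi]\ra$ at leading order. This is $O(N^0)$ once the excitation has reached the boundary. Thus property 4 gives information which is present in the bulk and invisible to $\cA_n$.

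\section{State-dressed operators at finite $N$}\label{ops}

We first take the remainders to vanish, and restore them in section \ref{comments}.

\subsection{Correcting a set of states}

The following lemma turns approximate values of matrix elements into exact ones. It involves no large $N$ limit.

\begin{lemma}
Let $B_1,\dots,B_r$ be Hermitian, and let $u_\alpha$ be finitely many vectors, some of which are marked as frozen. Suppose the Gram matrix of the vectors $B_ku_\alpha$ is at least $\gamma>0$. Let $\Pi$ project on their span, and set $M^2=\sum_k\|\Pi B_k\Pi\|^2$. Let $D^k_{\alpha\beta}$ be Hermitian matrices which vanish when both indices are frozen, and let $|D|$ be the Euclidean norm of this array. If $|D|\le\gamma/8M$, there are vectors $v_\alpha=u_\alpha+\xi_\alpha$ with
\begin{equation}\label{lem}
\la v_\alpha|B_k|v_\beta\ra=\la u_\alpha|B_k|u_\beta\ra+D^k_{\alpha\beta}.
\end{equation}
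The $\xi_\alpha$ lie in the range of $\Pi$, vanish for frozen $\alpha$, and obey $\sum_\alpha\|\xi_\alpha\|^2\le4|D|^2/\gamma$.
\end{lemma}

\begin{proof}
Set $w_{\alpha\beta}=0$ if $\beta$ is frozen, $w_{\alpha\beta}=1$ if only $\alpha$ is frozen, and $w_{\alpha\beta}=1/2$ otherwise. For an array $Z$ of the same type as $D$, let $\xi_\beta(Z)$ be the unique vector in the range of $\Pi$ with
\begin{equation}
\la B_ku_\alpha|\xi_\beta(Z)\ra=w_{\alpha\beta}Z^k_{\alpha\beta}\qquad\forall k,\alpha .
\end{equation}
It vanishes for frozen $\beta$, and $\sum_\beta\|\xi_\beta(Z)\|^2\le|Z|^2/\gamma$. Unless both indices are frozen we have $w_{\alpha\beta}+w_{\beta\alpha}=1$, so
\begin{equation}
\la u_\alpha|B_k|\xi_\beta(Z)\ra+\la\xi_\alpha(Z)|B_k|u_\beta\ra=Z^k_{\alpha\beta}.
\end{equation}
Equation \eqref{lem} therefore becomes
\begin{equation}
Z=D-Q(Z,Z),\qquad Q(Z,Z')^k_{\alpha\beta}=\la\xi_\alpha(Z)|B_k|\xi_\beta(Z')\ra .
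\end{equation}
The array $Q(Z,Z)$ is again of the same type as $D$, and $|Q(Z,Z')|\le M|Z||Z'|/\gamma$. On the ball $|Z|\le2|D|$, the map $Z\mapsto D-Q(Z,Z)$ has values of norm at most $\frac32|D|$ and Lipschitz constant at most $4M|D|/\gamma\le\frac12$. It has a fixed point in the ball.
\end{proof}

\subsection{Definition of the operators}

Let $\cY_2$ and $\cY_3$ be the spans of products of two and of three elements of $\cB_n$. Choose a basis $y_0=1,y_1,\dots,y_s$ of $\cY_3$. By A1 we can choose $p$ so that every product of two elements of $\cA_n$ is a combination of $B_1,\dots,B_p$. We can then choose $r\ge p$ so that
\begin{equation}\label{struct}
B_iB_j=\sum_{k\le r}c_{ij}^kB_k,\qquad i,j\le p .
\end{equation}

Next we prescribe the correlators that the new operators should have. For $x\in\cB$ define
\begin{equation}\label{Lambda}
\Lambda_k(x)=\la\Omega|B_k^\infty x|\Omega\ra+\la\Omega|x|\Omega\ra\Big(\la\Psi|B_k|\Psi\ra-\la\Omega|B_k^\infty|\Omega\ra\Big).
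\end{equation}
By A3 we have $\Lambda_k(x^\dagger)=\overline{\Lambda_k(x)}$. The second term is $O(\eps)$, and it ensures that $\Lambda_k(1)$ is the exact finite $N$ expectation value of $B_k$.

We apply the lemma to $u_\alpha=(y_\alpha)_N\Psi$, with $u_0=\Psi$ frozen and
\begin{equation}
D^k_{\alpha\beta}=\Lambda_k(y_\alpha^\dagger y_\beta)-\la u_\alpha|B_k|u_\beta\ra .
\end{equation}
These matrices are Hermitian and $D^k_{00}=0$. By A2 and A3 they are $O(\eps)$. By A2 and A4 the Gram matrix converges to a positive definite matrix, so $\gamma$ stays away from zero and $M$ stays bounded. The lemma therefore applies for all large $N$. Extending $v(y_\alpha)=v_\alpha$ linearly, we obtain
\begin{equation}\label{key}
v(1)=\Psi,\qquad \la v(y')|B_k|v(y)\ra=\Lambda_k(y'^\dagger y),\qquad y,y'\in\cY_3,\quad k\le r .
\end{equation}
The difference $v(y)-y_N\Psi$ is a combination of fixed simple states with $O(\eps)$ coefficients.

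Let $P$ project on the span of the vectors $B_jv(y)$ with $j\le p$ and $y\in\cY_2$. By A4 these vectors have a Gram matrix which stays non-degenerate, when $y$ runs over a basis. For $x\in\cB_n$ we may thus define an operator on the range of $P$ by
\begin{equation}\label{T}
T_x\,B_jv(y)=B_jv(xy).
\end{equation}
This has the form of \eqref{old}, and of the equations for mirror operators \cite{PR}. With $\Delta_x=(T_x-x_N)P$, the state-dressed operator is
\begin{equation}\label{def}
\widehat x=x_N+\Delta_x+\Delta_{x^\dagger}^\dagger-\tfrac12\big(P\Delta_x+\Delta_{x^\dagger}^\dagger P\big).
\end{equation}

\subsection{Hermiticity and comparison with HKLL operators}

Formula \eqref{def} is linear in $x$, and taking its adjoint replaces $x$ by $x^\dagger$. On a basis vector we have
\begin{equation}
\Delta_xB_jv(y)=\big(B_j(xy)_N-x_NB_jy_N\big)\Psi+O(\eps).
\end{equation}
The first term is a simple state whose limit vanishes by A3. By A2 its norm is $O(\eps)$. Since the Gram matrix stays non-degenerate, $\|\Delta_x\|=O(\eps)$. This proves property 1.

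We now check that $\widehat x$ agrees with $T_x$ on the range of $P$. This is where the correction of the states is needed. From \eqref{struct} and \eqref{key},
\begin{equation}\label{herm}
\la B_iv(y')|B_jv(xy)\ra=\sum_kc^k_{ij}\Lambda_k(y'^\dagger xy)=\la B_iv(x^\dagger y')|B_jv(y)\ra .
\end{equation}
This says that $PT_xP=(PT_{x^\dagger}P)^\dagger$, or equivalently $P\Delta_x=\Delta^\dagger_{x^\dagger}P$. Multiplying \eqref{def} by $P$ on the right gives
\begin{equation}
\widehat xP=T_xP+\tfrac12\big(\Delta^\dagger_{x^\dagger}P-P\Delta_x\big)=T_xP .
\end{equation}
Hence, if $A$ is any product of two elements of $\cA_n$,
\begin{equation}\label{action}
\widehat x\,A\,v(y)=A\,v(xy),\qquad x\in\cB_n,\quad y\in\cY_2 .
\end{equation}

\subsection{Vanishing commutators and hidden excitations}

Equation \eqref{action} gives $\widehat y\,\Psi=v(y)$. So $\cH_n$ is spanned by the vectors $A'v(z)$ with $A'\in\cA_n$ and $z\in\cB_n$. For $A\in\cA_n$ we find
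\begin{equation}
\widehat x\,AA'v(z)=AA'v(xz)=A\,\widehat x\,A'v(z),
\end{equation}
which is property 2. Property 3 follows from \eqref{action} with $x=1$ and from
\begin{equation}
\widehat x\,\widehat y\,A'v(z)=\widehat x\,A'v(yz)=A'v(xyz)=\widehat{xy}\,A'v(z).
\end{equation}
Finally $\Psi'=v(W)$ and $W^\dagger W=1$, so \eqref{key} gives
\begin{equation}\label{hidden}
\la\Psi'|B_k|\Psi'\ra=\Lambda_k(1)=\la\Psi|B_k|\Psi\ra,\qquad k\le r .
\end{equation}
These $B_k$ span a space containing $\cA_n$. The last claim of property 4 holds because $\Psi'-W_N\Psi$ is a combination of simple states with $O(\eps)$ coefficients.

\subsection{Comments on the construction}\label{comments}

{\bf Remainders.} If remainders are present, \eqref{key}, \eqref{hidden} and property 1 are unchanged, since they involve only the $B_k$. Remainders enter in \eqref{struct} and when a word is expanded in the $B_k$. Every vector and finite-rank operator in the proof is built from finitely many fixed simple states with polynomially bounded coefficients. Each remainder therefore contributes $O(N^{-\infty})$ to \eqref{herm}, \eqref{action} and their consequences. This completes the proof of Theorem \ref{main}.

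\medskip\noindent
{\bf Taking $n$ to infinity.} Let $n=n(N)$ grow so slowly that $N\ge N_0(n)$ and the errors at level $n$ still tend to zero. We obtain a single sequence of operators with $\|\widehat x-x_N\|\to0$ for every $x\in\cB$. Every fixed instance of properties 2 and 3 holds for all sufficiently large $N$. In this sense the entire algebra $\cB$ is represented in the commutant of $\cA$.

\medskip\noindent
{\bf Improving a perturbative solution.} Suppose a state $u$, close to $W_N\Psi$ in all simple correlators, already agrees with $\Psi$ to all orders for every smearing function in the band. Apply the lemma to $u$ alone, with $D^k=\la\Psi|B_k|\Psi\ra-\la u|B_k|u\ra=O(N^{-\infty})$. The correction is then $O(N^{-\infty})$. We gain \eqref{hidden} exactly and keep the all-orders agreement for all other correlators.

\medskip\noindent
{\bf Related ideas.} Equations \eqref{key} are of the type that defines an exact quantum error-detecting code \cite{KL}. They are solved in the spirit of classical gluing constructions \cite{CS}, by inverting a linearized problem and iterating. Here A4 plays the role of the absence of Killing vectors.

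\section{When the assumptions hold}\label{when}

\subsection{Bulk perturbation theory}\label{pert}

By bulk perturbation theory we mean the following standard hypothesis. The single-trace operators and the $x_N$ are represented by formal power series in $1/N$, whose coefficients are operators on a common invariant domain containing $\Omega$. These series respect adjoints and reproduce the asymptotic expansions of the CFT correlators.

We construct the $B_k$ by elimination. List the Hermitian and anti-Hermitian parts of all words, the latter multiplied by $i$, starting from $1$. Suppose $B_1,\dots,B_r$ have been found and $w$ is the next element. If the leading term of $w$ is $N^{-\nu}\sum_ka_kB_k^\infty$, subtract $N^{-\nu}\sum_ka_kB_k$ and repeat. There are two possibilities.
\begin{itemize}
\item At some order $N^{-\nu}$ the leading coefficient is outside the span of $B_1^\infty,\dots,B_r^\infty$. We define $B_{r+1}$ as $N^\nu$ times what is left of $w$. Then $w$ lies exactly in the span of $B_1,\dots,B_{r+1}$.
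\item This never happens. Then $w=\sum_ka_k(1/N)B_k$ as a formal series. By Borel's lemma we can choose functions of $N$ with these expansions, and the difference is a remainder as in A1. If the relation comes from an exact identity, we use its coefficients and the remainder is zero.
\end{itemize}
This proves A1. All simple operators are now power series in $1/N$ with no negative powers. A simple state with vanishing limit has squared norm $O(N^{-2})$, so A2 holds with $\eps=1/N$.

By construction the $B_k^\infty$ are linearly independent. They span the algebra $\cA_\infty$ of leading coefficients of time-band operators, and A3 states that $\cA_\infty$ commutes with $\cB$. This is the precise sense in which the band must be dual to its causal wedge. If each $\Phi_j$ is the leading term of a formal series which commutes with the band, as in \cite{ACMP}, then the lowest order of that commutator is A3.

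Finally, A4 follows from A3 and the usual Reeh--Schlieder property, namely that no nonzero operator generated by $\cA_\infty$ and $\cB$ annihilates $\Omega$. Indeed, a linear relation among the vectors in A4 then gives an operator equation
\begin{equation}
\sum_{g,m}b_{g,m}\Phi^me^{ig\cdot\Phi}=0,\qquad b_{g,m}\in\cA_\infty .
\end{equation}
The commutator with the mode conjugate to $\Phi_j$ acts as the derivative $\partial_j$ and annihilates the $b_{g,m}$. Suppose some $b_{g,m}\ne0$, with $m$ of maximal degree for this $g$. For every other $g'$ choose $j$ with $g'_j\ne g_j$ and apply a high power of $\partial_j-ig_j'$. This removes the terms with $g'$, and multiplies the top-degree terms with $g$ by a nonzero number. Applying $\prod_j(\partial_j-ig_j)^{m_j}$ then gives $b_{g,m}e^{ig\cdot\Phi}=0$, a contradiction.

\subsection{Necessity of the causality condition}

For Hermitian $B,\Phi,\widehat\Phi$ and vectors $\xi,\xi'$, the Cauchy--Schwarz inequality gives
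\begin{equation}\label{way}
\big|\la\xi|[B,\Phi]|\xi'\ra-\la\xi|[B,\widehat\Phi]|\xi'\ra\big|\le\|B\xi\|\,\|(\widehat\Phi-\Phi)\xi'\|+\|B\xi'\|\,\|(\widehat\Phi-\Phi)\xi\| .
\end{equation}
Suppose $\widehat\Phi$ commutes with all words to all orders between two simple states, and $\widehat\Phi-\Phi$ tends to zero on them. Taking $B=B_k$ shows that $[B_k^\infty,\Phi]$ has a vanishing matrix element between their limits. So A3 is necessary for a Hermitian commutant which approximates the HKLL operators on simple states. Given the other assumptions, the leading-order, all-orders and exact statements stand or fall together.

The accuracy in Theorem \ref{main} is also optimal. Take $B=H-\la H\ra$, $\xi'=\Psi$ and $\xi=\cO\Psi$, where $\cO$ is a generator for which $\la\cO\,\partial_t\Phi\ra$ has a nonzero limit. Since the normalized Hamiltonian is a generator, $\|B\xi\|$ and $\|B\xi'\|$ are $O(1+\Delta H)$. If $\widehat\Phi$ commutes with $H$ between these states, then
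\begin{equation}
\max\big(\|(\widehat\Phi-\Phi)\Psi\|,\ \|(\widehat\Phi-\Phi)\cO\Psi\|\big)\ge\frac{c}{1+\Delta H}.
\end{equation}
This is Ozawa's form of the Wigner--Araki--Yanase argument \cite{Oz}. For $\Delta H\sim N$ the error cannot be smaller than $1/N$. For bounded variance it cannot tend to zero, which rules out microcanonical states independently of the construction used.

\subsection{Examples}

Suppose that the generators $q_a$, together with $1$, span a Lie algebra at each $N$, with polynomially bounded structure constants. Suppose also that the correlators of the $q_a$, the $\Phi_j$ and the other single-trace operators factorize at large $N$, including those with exponentials of the $\Phi_j$. Finally, assume that $[q_a,\Phi_j]\to0$, and that any finite set of the $q_a,\Phi_j$ has a positive definite Hermitian two-point matrix in the limit.

Then A1--A4 hold with no remainders. We take the $B_k$ to be the symmetrized monomials in the $q_a$, which span $\cA$ exactly. Factorization gives A2 for some $\eps\to0$, and A3 is immediate. For A4, represent Fock states as functions of variables $z$, one for each of the independent one-particle vectors $q_a\Omega,\Phi_j\Omega$. The state $B_k^\infty\Phi^me^{ig\cdot\Phi}\Omega$ becomes $e^{ig\cdot z}$ times a polynomial whose top-degree part is a nonzero multiple of the corresponding monomial. These functions are linearly independent.

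\medskip\noindent
{\bf The asymptotic charges.} In a holographic CFT take $q_a=(Q_a-\la Q_a\ra)/\lambda_N$, where $\lambda_N\to\infty$ is the size of the fluctuations of the $SO(2,d)$ charges. For a field with no classical profile, $[q_a,\Phi_j]=O(1/\lambda_N)$. We conclude that the $O(e^{-N^2})$ commutators of \cite{B2} can be replaced by zero on $\cH_n$, however slowly $\lambda_N$ diverges. Positive definiteness does exclude states annihilated by a complex combination of charges, such as primaries.

\medskip\noindent
{\bf Free fields with a Gauss law.} Take $N\to\infty$ at fixed energy. The bulk fields become free, and the effect of gravity that remains is that the total charges belong to the time-band algebra. This is the order at which the reconstruction of \cite{CPR,CGPR} works. Consider two scalars $\chi,\phi$ and a coherent state with $\la\chi\ra=\lambda\chi_{\rm cl}$, and let $\lambda$ play the role of $N$. Suppose that $\chi_{\rm cl}$ has smooth Cauchy data in a small ball in the diamond and is preserved by no Killing vector. Let the $\Phi_j$ be modes of $\phi$ in a second, disjoint ball.

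As generators we take the $q_a$ and a basis of any countable-dimensional space of boundary fields in the band which is stable under the conformal algebra. They close exactly. As $\lambda\to\infty$, the $q_a$ become independent linear fields localized in the first ball. By the Reeh--Schlieder theorem for free fields, a combination of $q_a$, boundary fields and $\Phi_j$ which annihilates $\Omega$ has vanishing Cauchy data. The three supports are disjoint, so the combination is trivial. Theorem \ref{main} therefore holds in this model with no further assumption.

\medskip\noindent
{\bf Breaking the symmetries is not enough.} In the same model take $\Psi=e^{i\lambda\cO}|0\ra$, with $\cO$ a boundary field smeared inside the band. For generic smearing all charges have variance of order $\lambda^2$. However,
\begin{equation}
H'=e^{i\lambda\cO}He^{-i\lambda\cO}=H+i\lambda[\cO,H]+{\rm const}
\end{equation}
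is a time-band operator. It annihilates $\Psi$, has $\lambda$-independent correlators, and obeys $[H',\Phi]=-i\partial_t\Phi$. By \eqref{way} no Hermitian approximation to $\Phi$ commutes with the band. Thus the criterion of \cite{B2} has to be strengthened, because features that the band can undo do not help.

\section{All smearing functions at once}\label{unif}

We stay with free fields in global AdS, including the scalars $\chi$ and $\phi$. Let $U(g)$ represent the connected conformal group $G$, or its cover, and set $\ell=\dim G$. Let ${\cal W}$ be the von Neumann algebra of the causal wedge of the band. It contains every bounded function of the smeared boundary fields in the band.

Let $\Psi_\lambda={\sf D}_\lambda|0\ra$ be the coherent state with $\la\chi\ra=\lambda\chi_{\rm cl}$, where $\chi_{\rm cl}$ is a smooth solution of finite energy. The mean energy is $E\propto\lambda^2$. We assume only that no nonzero Killing vector annihilates $\chi_{\rm cl}$ throughout the diamond.

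\begin{theorem}\label{uniform}
Let $x$ be a bounded Hermitian operator built from $\phi$ in a compact subset of the diamond. There are a neighborhood $V_0$ of $1\in G$, a constant $c>0$ and unitaries $\widehat U_\lambda$ such that:
\begin{enumerate}
\item $\widehat U_\lambda$ commutes with ${\cal W}$.
\item $\|(\widehat U_\lambda-e^{ix}){\sf D}_\lambda\xi\|\to0$ as $\lambda\to\infty$, for every fixed vector $\xi$.
\item $\|[\widehat U_\lambda,U(h)]\Psi_\lambda\|\le e^{-c\lambda^2/\log\lambda}$ for all $h\in V_0$ and all large $\lambda$.
\end{enumerate}
\end{theorem}

Put $\Psi'=\widehat U_\lambda\Psi_\lambda$. Moving $\widehat U_\lambda$ past $U(h)$, $U(h')$ and $A$ gives
\begin{equation}\label{leak}
\big|\la U(h)^\dagger AU(h')\ra_{\Psi'}-\la U(h)^\dagger AU(h')\ra_{\Psi_\lambda}\big|\le2\|A\|\,e^{-c\lambda^2/\log\lambda}
\end{equation}
for every $A\in{\cal W}$ and all $h,h'\in V_0$.

We will exponentiate a smoothed relational observable of the kind studied in \cite{DW,GMH,Marolf}. Exponentially small commutators for such observables were anticipated in \cite{Marolf}. The difficulty is that the unitary itself disturbs the clocks, and this must be controlled with exponential accuracy.

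\subsection{Construction of the unitary}

The derivatives of $\chi_{\rm cl}$ along a basis of Killing vectors have linearly independent Cauchy data on the $t=0$ slice of the diamond. We can therefore choose $\ell$ points of this slice, and at each either the field or its time derivative, such that the resulting $\ell\times\ell$ matrix is invertible. This is an open condition, so the points can be taken distinct. Smearing slightly gives commuting linear fields $X_1,\dots,X_\ell$.

Write $X_a(g)=U(g)X_aU(g)^{-1}$, and similarly $x(g)$. Define $m_a(g)$ by $\la X_a(g)\ra=\lambda m_a(g)$, after subtracting constants from the $X_a$ so that $m(1)=0$. The map $m$ has an invertible differential at $1$.

Choose a compact neighborhood $V$ of $1$ such that $m$ is a diffeomorphism near $V^2$, and such that $X_a(g)$ and $x(g)$ stay in the diamond for $g\in V^2$. Choose an open symmetric neighborhood $V_0$ with $V_0^2\subset V$. By compactness there is $\delta>0$ with
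\begin{equation}\label{shell}
\max_a|m_a(g)|\ge2\delta\qquad{\rm for}\quad g\in V^2\setminus V_0 .
\end{equation}

Let $f(z)=c_0e^{-\cosh z}$, normalized to have unit integral. It decays doubly exponentially on the real line, and $|f|\le c_0$ in the strip $|{\rm Im}\,z|\le\pi/2$. With $L=(3/\delta)\log\lambda$ we define
\begin{equation}
F(g)=\prod_{a=1}^{\ell}Lf\big(LX_a(g)/\lambda\big),\qquad
\widehat x=\int_Vdg\,F(g)\,x(g),\qquad\widehat U_\lambda=e^{i\widehat x}.
\end{equation}
The Haar measure $dg$ is normalized to agree with $d^\ell m$ at the identity. Since $F(g)$ and $x(g)$ are built from different fields, $\widehat x$ is bounded and Hermitian. It is localized in the diamond, which proves property 1.

\subsection{Action at large amplitude}

Conjugation by ${\sf D}_\lambda$ replaces $X_a(g)$ by $\lambda m_a(g)+Y_a(g)$, where $Y_a(g)$ is a linear field independent of $\lambda$. Because $f$ is Lipschitz, on a fixed finite-particle vector we may replace $F(g)$ by the number $\prod_aLf(Lm_a(g))$, with error $O(L^{\ell+1}/\lambda)$. This function tends to a delta function at $g=1$.

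Hence ${\sf D}_\lambda^\dagger\widehat x\,{\sf D}_\lambda\to x$ on finite-particle vectors. If self-adjoint operators converge on a common core, their unitary groups converge strongly \cite[Theorems VIII.21 and VIII.25]{RS}. This proves property 2.

\subsection{Commutator with the conformal group}

For $h\in V_0$, conjugating $\widehat x$ by $U(h)^{-1}$ changes the region of integration from $V$ to $h^{-1}V$. Both regions contain $V_0$ and lie in $V^2$. Duhamel's formula then gives
\begin{equation}\label{duh}
\|[\widehat U_\lambda,U(h)]\Psi_\lambda\|\le{\rm vol}(V^2)\,\|x\|\sup_{g\in V^2\setminus V_0}\ \sup_{0\le s\le1}\|F(g)\psi_s\|,\qquad\psi_s=e^{is\widehat x}\Psi_\lambda .
\end{equation}

Fix such a $g$, and use \eqref{shell} to choose $a$ with $|m_a(g)|\ge2\delta$. Let $Y=X_a(g)-\lambda m_a(g)$, and let $\Pi$ project on $|Y|\le\delta\lambda$. On the range of $\Pi$ we have $|X_a(g)|/\lambda\ge\delta$, while $\cosh(L\delta)\ge\lambda^3/2$. Thus
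\begin{equation}\label{inside}
\|F(g)\Pi\|\le(c_0L)^\ell e^{-\lambda^3/2}.
\end{equation}

To bound $(1-\Pi)\psi_s$ we use an exponential weight, following Combes and Thomas \cite{CT}. The commutators $[Y,X_b(g')]$ are imaginary numbers, bounded by some $\kappa>0$ uniformly for $g,g'\in V^2$. Also $Y$ commutes with $x(g')$. So for real $z$, the operator $\widehat x_z=e^{izY}\widehat xe^{-izY}$ is obtained by shifting the argument of each $f$ by $z$ times a real number of modulus at most $L\kappa/\lambda$.

Set $\mu=\lambda/(\kappa L)$. Then $\widehat x_z$ extends analytically to $|{\rm Im}\,z|<\pi\mu/2$, with $\|\widehat x_z\|\le CL^\ell$. The identity
\begin{equation}
e^{izY}\psi_s=e^{is\widehat x_z}e^{izY}\Psi_\lambda
\end{equation}
continues to $z=\pm i\mu$. In the state $\Psi_\lambda$, $Y$ is a centered Gaussian whose variance is at most some constant $\sigma^2$. Therefore $\|e^{\pm\mu Y}\psi_s\|\le\exp(CL^\ell+\sigma^2\mu^2)$, and
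\begin{equation}\label{outside}
\|(1-\Pi)\psi_s\|\le2\exp\Big(-\frac{\delta\lambda^2}{\kappa L}+\frac{\sigma^2\lambda^2}{\kappa^2L^2}+CL^\ell\Big).
\end{equation}
The first term in the exponent dominates at large $\lambda$. Inserting \eqref{inside}, \eqref{outside} and $\|F(g)\|\le(c_0L)^\ell$ into \eqref{duh} proves property 3.

\section{A limit on the localization of information}\label{limit}

The exponent in \eqref{leak} cannot be improved by more than the logarithm. The only input is positivity of the energy, as in the qualitative arguments of \cite{CPR}. The sensitivity of such arguments to precision was emphasized in \cite{Gid}.

\begin{theorem}\label{floor}
For every $\tau>0$, $t\in{\mathbb R}$ and $0<\eta\le1$ there is a constant $C$ with the following property. Let $H\ge0$ and $E\ge1$. Let $\psi,\psi'$ be unit vectors, in each of which the probability of $H>E$ is at most $(\eta/40)^2$. Suppose $\|A\|\le1$, and that the expectation values of $e^{iHt}Ae^{-iHt}$ in the two states differ by at least $\eta$. Then
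\begin{equation}\label{lower}
\sup_{|s|,|s'|\le\tau}\big|\la e^{iHs}Ae^{-iHs'}\ra_{\psi'}-\la e^{iHs}Ae^{-iHs'}\ra_\psi\big|\ge e^{-CE}.
\end{equation}
\end{theorem}

\begin{proof}
We approximate a long evolution by short ones using Carleman's formula \cite{Aiz}. Put $\zeta=\eta/40$ and $z_0=-t+i\zeta/E$. Let $p(z,s)$ be the Poisson kernel of the upper half-plane, and let $\omega(z)=\int_{-\tau}^\tau ds\,p(z,s)$. Then $\omega(z_0)\ge c/E$, with $c$ depending only on $\tau,t,\eta$. Hence $M=\zeta^{-1/\omega(z_0)}$ is at most $e^{C'E}$.

Let $q$ be an analytic function in the upper half-plane with $|q|=M^\omega$. Its modulus is $M$ on $(-\tau,\tau)$, $1$ on the rest of the real line, and $1/\zeta$ at $z_0$. For $e\ge0$ the function $q(z)e^{iez}$ is bounded and analytic. The Poisson formula and the spectral theorem give
\begin{equation}
e^{iHz_0}=\int_{-\infty}^\infty ds\;p(z_0,s)\,\frac{q(s)}{q(z_0)}\,e^{iHs}.
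\end{equation}
The part of the integral with $|s|>\tau$ has norm at most $\zeta$. Call the remaining part $K$. Its kernel has $L^1$ norm at most $M$, and $\|K\|\le1+\zeta$.

Now $e^{iHz_0}=e^{-iHt}e^{-\zeta H/E}$, and $\|(1-e^{-\zeta H/E})\psi\|\le2\zeta$. So $\|K\psi-e^{-iHt}\psi\|\le3\zeta$, and the same holds for $\psi'$. In each state, $\la K^\dagger AK\ra$ is within $3\zeta(2+\zeta)\le7\zeta$ of $\la e^{iHt}Ae^{-iHt}\ra$. Its values in the two states therefore differ by at least $\eta/2$. That difference is at most $M^2$ times the left side of \eqref{lower}.
\end{proof}

To compare with \eqref{leak}, let $x$ be a smeared field $\phi$, truncated at a large value. Then $e^{ix}$ creates a wave which reaches the boundary at some time $t$, where it is detected by the translate of a unitary $A=e^{i\cO}\in{\cal W}$. Consider any $\Psi'$ with $\|\Psi'-e^{ix}\Psi_\lambda\|\to0$. In both $\Psi'$ and $\Psi_\lambda$, the probability of exceeding twice the mean energy of $\Psi_\lambda$ tends to zero. Hence the left side of \eqref{leak} is at least $e^{-C\lambda^2}$ for some time translations $h,h'\in V_0$.

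The theorem applies equally to an interacting CFT at finite $N$. For states of energy $O(N^2)$, an excitation which becomes visible after a finite time already has a signal of at least $e^{-CN^2}$ in \eqref{lower}.

\section{Discussion}\label{disc}

We have shown, under A1--A4 and in the absence of remainders, that a fixed set of time-band correlators can be blind to a bulk excitation at finite $N$, at any precision. We end with three open problems.

\subsection{The number of observables}

The threshold $N_0(n)$ must diverge with $n$. Suppose that $\Psi'$ and $\Psi$ agreed on all of $\cA$ at one value of $N$, and that $\la e^{\beta H}\ra_\Psi$ is finite for some $\beta>0$. The two states have the same energy moments, so the same holds for $\Psi'$. For a generator $\cO$ bounded by a power of $H$, the function $\la\cO(t)\ra$ is then real analytic in both states. Its Taylor coefficients are expectation values of nested commutators with $H$, which lie in $\cA$. The two functions would agree at all times. Thus our result is compatible with the expectation \cite{BBPR,B2} that the full algebra has no commutant at finite $N$. We do not know how fast $n$ can grow with $N$. This would require control of $\gamma$, $M$ and $|D|$ in the lemma at large $n$.

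\subsection{Uniform bounds with interactions}

We have not proved an analogue of \eqref{leak} for interacting bulk fields. The proof of Theorem \ref{uniform} uses the fact that the commutators of the clocks are numbers. It would be interesting to extend it to $\lambda\sim N$, and to decide whether the logarithm is physical.

\subsection{The bulk meaning of the correction}

The finite-rank term in \eqref{def} depends on $\Psi$ and on the observables from which the excitation is to be hidden. We have not given it a local bulk expression. Comparing it order by order with the dressing of \cite{ACMP} might clarify how the two constructions are related on black hole states, where the features that define the dressing are less apparent.

\end{document}
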